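\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\DeclareMathOperator{\tp}{\mathsf{tp}}
\DeclareMathOperator{\tpc}{\mathsf{tpc}}

\title{A Short Proof of Menger's Theorem for Temporal Paths when $k=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a (directed) temporal graph, each edge can be used only at certain timesteps. A temporal path follows edges in chronological order and never returns to a vertex, and two such paths are \emph{temporal vertex-disjoint} if they are never at the same internal vertex at the same time. Ibiapina, Lopes, Marino and Silva proved that Menger's Theorem, although false in general for these paths, holds when the maximum number of disjoint paths is~1. We give a self-contained proof of their theorem that takes about a page and rests on one rerouting lemma. It treats directed and undirected graphs, and strict and non-strict paths, all at once. The same lemma gives an algorithm that finds two temporal $s,t$-paths sharing only the temporal vertices that lie on all such paths.
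\end{abstract}

\section{Introduction}

Temporal graphs model networks whose links come and go (see e.g.\ the survey~\cite{M16}). A basic task in such a network is to route several agents so that they never collide. This task, familiar from Multi-Agent Path Finding, led Klobas et al.~\cite{KMMNZ} to study temporally disjoint walks and paths. When all agents share an origin $s$ and a destination $t$, the static version of the task is governed by Menger's Theorem~\cite{Menger}, and one would like to know how much of that theorem survives once time is added.

We first describe the setting informally, leaving the details to Section~\ref{sec:defs}. A \emph{temporal walk} traverses edges at times when they are active. These times must increase in the \emph{strict} model, and must not decrease in the \emph{non-strict} one. Between two consecutive edges the walk waits in a vertex $v$, and it contains the \emph{temporal vertex} $(v,i)$ for each timestep $i$ of the wait. A \emph{temporal path} is a temporal walk with no repeated vertex.

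A walk can be turned into a path by waiting instead of going around a cycle, but the wait may block another agent. The following example is from~\cite[Appendix~A]{ILMS}. Let arc $su$ be active at times $1$ and $3$, arc $ux$ at time $2$, arc $xu$ at time $5$, and arc $ut$ at times $4$ and $6$. The walks $(s,3,u,4,t)$ and $(s,1,u,2,x,5,u,6,t)$ never meet between $s$ and $t$, and yet every temporal $s,t$-path contains $(u,4)$.

\paragraph*{Problem definition.}
Let $s,t$ be non-adjacent vertices. We write $\tp(s,t)$ for the largest number of temporal $s,t$-paths no two of which share an internal temporal vertex, and $\tpc(s,t)$ for the smallest number of internal temporal vertices that meet all temporal $s,t$-paths. Clearly $\tp(s,t)\le\tpc(s,t)$, and Menger's Theorem would assert equality. The main result of Ibiapina, Lopes, Marino and Silva~\cite{ILMS} is that
\[
\tp(s,t)=1 \quad\text{if and only if}\quad \tpc(s,t)=1 .
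\]
They also give an example with $\tp(s,t)=2$ and $\tpc(s,t)=3$, so the value $1$ cannot be raised.

\paragraph*{Our results and related works.}
We give a short proof of this equivalence (Theorem~\ref{thm:menger}). Table~\ref{tab:summary} places it among the other temporal versions of Menger's Theorem.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Disjointness & Objects & Menger's Theorem\\
\hline\hline
vertex & walks or paths & fails, even for $k=1$~\cite{B96,KKK}\\
\hline
temporal vertex & walks & holds (strict~\cite{MMS}, non-strict~\cite{ILMS})\\
\hline
temporal vertex & paths, $k=1$ & holds~\cite{ILMS}; \textbf{new proof in Section~\ref{sec:menger}}\\
\hline
temporal vertex & paths, $k\ge 2$ & fails~\cite{ILMS}\\
\hline
\end{tabular}
\caption{Temporal versions of Menger's Theorem, where $k$ is the maximum number of disjoint walks or paths.}
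\label{tab:summary}
\end{table}

The only earlier proof that we know of is the original one~\cite[Section~4.1]{ILMS}. It takes a minimum counter-example, shows that it has a cut of size two, and moves this cut to an extreme position. It then splits the graph at the cut and joins paths found on the two sides. This takes five lemmas and five propositions, and the strict case is derived through a separate reduction. Our proof never modifies the graph and never considers a cut of size two. It keeps two paths that stay together from the moment they first meet, and postpones that meeting by rerouting one of them. It uses no result of~\cite{ILMS} and no version of Menger's Theorem.

The proof is constructive. In a temporal graph with $n$ vertices, $m$ edges and lifetime $\tau$, it finds two disjoint paths, if they exist, in time $O((n+m)(n+\tau)\tau)$; the bound stated in~\cite[Section~4.3]{ILMS} is $O(mn\tau^2)$. If they do not exist, it finds two paths that share only what every path must contain (Theorem~\ref{thm:algorithm}).

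\paragraph*{Further Related Work.}
The outline of our argument is classical. The textbook proof of Whitney's theorem~\cite{Whitney} on 2-connected graphs (see e.g.~\cite[Theorem~3.2]{BM}) also advances the common end of two disjoint paths, using a third path that avoids this end. Cairo et al.~\cite{CKRSTZ} use similar detours along a fixed path to find the $s,t$-bridges and articulation points of a static digraph. We work in the static expansion, which is the standard tool for temporal \emph{walks} (see e.g.~\cite{MMS,ILMS}). What we add is a choice of detour for which the rerouted walk is again a temporal \emph{path}.

\paragraph*{Structure of the paper.}
Section~\ref{sec:defs} fixes the notation and describes temporal paths inside the static expansion. Section~\ref{sec:positive} contains the proof and then the algorithm. We close with two questions.

\section{Definitions and preliminary results}\label{sec:defs}

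Let $[\tau]=\{1,\ldots,\tau\}$. A \emph{temporal (directed) graph} with \emph{lifetime} $\tau$ is a pair $\mathcal G=(G,\lambda)$, where $G$ is a finite loopless (directed) graph and $\lambda(e)\subseteq[\tau]$ for each edge $e$. An undirected edge may be traversed either way. Throughout, $s$ and $t$ are distinct non-adjacent vertices. We set $\gamma=0$ in the non-strict model and $\gamma=1$ in the strict one.

A \emph{temporal $s,t$-path} is a sequence $(s=v_0,i_1,v_1,\ldots,i_p,v_p=t)$ in which $v_0,\ldots,v_p$ are distinct vertices, $i_h\in\lambda(v_{h-1}v_h)$ for $1\le h\le p$, and $i_h+\gamma\le i_{h+1}$ for $1\le h<p$. Its \emph{internal temporal vertices} are the pairs $(v_h,j)$ with $1\le h<p$ and $i_h+\gamma\le j\le i_{h+1}$. There is at least one, because $s$ and $t$ are non-adjacent.

Two such paths are \emph{temporal vertex-disjoint} if they have no internal temporal vertex in common. A \emph{temporal vertex $s,t$-cut} is a subset of $(V(G)\setminus\{s,t\})\times[\tau]$ that meets every temporal $s,t$-path. Thus $\tp(s,t)$ is the maximum number of pairwise temporal vertex-disjoint $s,t$-paths, and $\tpc(s,t)$ is the minimum size of such a cut.

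\subsection{Temporal paths in the static expansion}

The \emph{static expansion} $D$ is a digraph whose \emph{nodes} are $s$, $t$, and the pairs $(x,j)$ with $x\in V(G)\setminus\{s,t\}$ and $j\in[\tau]$. We call $(x,j)$ a \emph{copy} of $x$. Each of $s,t$ is its own only copy, and we read $(s,j)$ as $s$ and $(t,j)$ as $t$ for every $j$. There are two kinds of arcs:
\begin{itemize}
\item a \emph{wait} from $(x,j)$ to $(x,j+1)$, for $x\notin\{s,t\}$ and $j<\tau$;
\item a \emph{move} from $(x,j)$ to $(y,j+\gamma)$, whenever $j\in\lambda(xy)$, $x\ne t$, $y\ne s$, and $(y,j+\gamma)$ is a node.
\end{itemize}
Walks in $D$ are always directed. A walk \emph{visits} a vertex of $G$ if it contains one of its copies. A \emph{route} is a walk in $D$ in which the copies of each vertex appear consecutively; that is, it never returns to a vertex that it has left. A route repeats no node, and each of its subwalks is a route. We write $cPd$ for the part of a route $P$ from node $c$ to node $d$, and we denote concatenation by juxtaposition.

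\begin{proposition}\label{prop:routes}
\leavevmode
\begin{enumerate}
\item\label{it:corr} The temporal $s,t$-paths of $\mathcal G$ correspond to the $s,t$-routes of $D$, the internal temporal vertices of a path being the internal nodes of its route.
\item\label{it:wait} If a walk in $D$ leads from a node $c$ to a copy $c'$ of the same vertex, then $c'$ can be reached from $c$ by zero or more waits.
\end{enumerate}
\end{proposition}
\begin{proof}
An $s,t$-route visits distinct vertices $v_0,\ldots,v_p$ in turn. If its $h$-th move comes from the label $i_h\in\lambda(v_{h-1}v_h)$, then its copies of an internal vertex $v_h$ run from $(v_h,i_h+\gamma)$ to $(v_h,i_{h+1})$. This is exactly the description of a temporal $s,t$-path, which gives Item~\ref{it:corr}. Item~\ref{it:wait} holds because no arc enters $s$, leaves $t$, or goes back in time.
\end{proof}

From here on we work only in $D$, so the choice of model no longer matters.

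\section{Positive Results}\label{sec:positive}

\subsection{Menger's Theorem for temporal vertex-disjoint paths when \texorpdfstring{$k=1$}{k=1}}\label{sec:menger}

\begin{theorem}[Ibiapina, Lopes, Marino and Silva~\cite{ILMS}]\label{thm:menger}
Let $\mathcal G$ be a temporal (directed) graph and let $s,t$ be non-adjacent vertices. In both the strict and the non-strict model, $\tp(s,t)=1$ if and only if $\tpc(s,t)=1$.
\end{theorem}

The idea is shown in Figure~\ref{fig:bypass}. Two routes first meet at a node $z$ and continue together to $t$. If $z$ can be avoided, then one of them can take a detour around $z$, so that they meet later. The danger is that the detour makes this route visit a vertex twice. We rule this out by taking a detour with as few moves as possible, waits being free.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,thick,
  nd/.style={circle,fill=black,inner sep=1.7pt}]
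\node[nd,label=left:$s$] (s) at (0,0) {};
\node[nd,label=below:$b$] (b) at (2.5,0.9) {};
\node[nd,label=below:$z$] (z) at (5,0) {};
\node[nd,label=below:$a$] (a) at (7.5,0) {};
\node[nd,label=right:$t$] (t) at (10,0) {};
\draw[->] (s) to[out=45,in=180] node[above] {$P$} (b);
\draw[->] (b) to[out=0,in=135] (z);
\draw[->] (s) to[out=-40,in=-140] node[below] {$Q$} (z);
\draw[->] (z) -- (a);
\draw[->] (a) -- (t);
\draw[->,dashed,blue] (b) to[out=35,in=115] node[above] {$L$} (a);
\end{tikzpicture}
\caption{Rerouting in $D$. The routes $P$ and $Q$ merge at $z$, while $P'=sPbLaPt$ and $Q$ merge at $a$.}
\label{fig:bypass}
\end{figure}

\begin{lemma}\label{lem:bypass}
Let $P$ and $Q$ be $s,t$-routes through a node $z\notin\{s,t\}$ with $zPt=zQt$, and suppose that some $s,t$-route avoids $z$. Then, possibly after exchanging $P$ and $Q$, there is a route $L$ from a node $b$ before $z$ on $P$ to a node $a$ after $z$ on $P$ such that no internal node of $L$ lies on $P$ or $Q$, and $P'=sPbLaPt$ is a route.
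\end{lemma}
\begin{proof}
Let $B$ be the set of nodes before $z$ on $P$ or on $Q$, and let $A$ be the set of nodes after $z$, which is the same for both routes. A \emph{bypass} is a route from $B$ to $A$ that avoids $z$. One exists by hypothesis, since $s\in B$ and $t\in A$. Choose a bypass $L$ with the fewest moves. Passing to a subwalk, we may assume that $L$ has no internal node in $A\cup B$, and hence none on $P$ or $Q$. Let $L$ go from $b\in B$ to $a\in A$. By symmetry, we may assume that $b$ lies on $P$.

Let $b$, $z$, $a$ be copies of $w$, $v$, $u$, respectively. We compare the three pieces $sPb$, $L$ and $aPt$ of $P'$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{No vertex is visited by both $sPb$ and $aPt$.} Otherwise, as $P$ is a route, $bPa$ consists of copies of that vertex. Then $bPa$ and $L$ are routes between the same two copies of one vertex. Both consist of waits only, so they are equal. But $bPa$ contains $z$ and $L$ does not.

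\item \emph{Only $w$ is visited by both $sPb$ and $L$.} Suppose that $c$ on $sPb$ and $c'$ on $L$ are copies of a vertex $x\neq w$. Since $b$ lies between $c$ and $z$ on the route $P$, we have $x\ne v$. The walk $cPbLc'$ leads from $c$ to $c'$, so by Proposition~\ref{prop:routes} we can wait from $c$ to $c'$ and then follow $c'La$. This is a route from $B$ to $A$, and it avoids $z$ because $x\ne v$. It has fewer moves than $L$, because $x\neq w$ forces a move in $bLc'$. This contradicts the choice of $L$.

\item \emph{Only $u$ is visited by both $L$ and $aPt$.} This mirrors~(ii). If $c'$ on $L$ and $c$ on $aPt$ are copies of a vertex $x\ne u$, then $x\ne v$, since $a$ lies between $z$ and $c$ on $P$. Following $bLc'$ and then waiting from $c'$ to $c$ gives a bypass with fewer moves than $L$.
\end{enumerate}
Each piece is a route. By (i)--(iii), the only vertices visited by two pieces are $w$, whose copies end $sPb$ and begin $L$, and $u$, whose copies end $L$ and begin $aPt$. Hence $P'$ is a route.
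\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
We have $\tp(s,t)\le\tpc(s,t)$, and each of these numbers is $0$ exactly when there is no temporal $s,t$-path. It therefore suffices to show that $\tpc(s,t)\ge2$ implies $\tp(s,t)\ge 2$. So assume that an $s,t$-route exists and that every node other than $s,t$ is avoided by some $s,t$-route.

Say that $s,t$-routes $P$ and $Q$ \emph{merge at} a node $z\ne s$ if $zPt=zQt$ and no node before $z$ on $P$, other than $s$, lies on $Q$. Equivalently, the common nodes of $P$ and $Q$ are $s$ and those of a common final segment starting at $z$, so the notion is symmetric. Any $s,t$-route merges with itself at its second node. Choose $P$, $Q$ and $z$ so that $P$ and $Q$ merge at $z$ and $zPt$ has as few nodes as possible.

Suppose that $z\ne t$, and take $L$, $b$, $a$ and $P'$ from Lemma~\ref{lem:bypass}. A node before $a$ on $P'$ either precedes $z$ on $P$ or is internal to $L$. In both cases it is not on $Q$, unless it is $s$. Moreover, $aP't=aPt=aQt$. Thus $P'$ and $Q$ merge at $a$, and $aP't$ has fewer nodes than $zPt$, a contradiction.

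Hence $z=t$, and $P$ and $Q$ have no internal node in common. By Proposition~\ref{prop:routes}, they are two temporal vertex-disjoint $s,t$-paths.
\end{proof}

\subsection{Algorithm for finding two temporal vertex-disjoint paths}\label{sec:algorithm}

Lemma~\ref{lem:bypass} allows $P$ and $Q$ to meet before $z$. We can therefore step over a node that cannot be avoided and carry on, which gives a statement stronger than Theorem~\ref{thm:menger}.

\begin{theorem}\label{thm:algorithm}
Let $\mathcal G$ be a temporal (directed) graph with $n$ vertices, $m$ edges and lifetime $\tau$, and let $s,t$ be non-adjacent vertices joined by a temporal $s,t$-path. In either model, there are two temporal $s,t$-paths, possibly equal, whose common internal temporal vertices are exactly those that lie on every temporal $s,t$-path. They can be found in time $O((n+m)(n+\tau)\tau)$.
\end{theorem}
\begin{proof}
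We maintain $s,t$-routes $P,Q$ and a node $z$ such that $zPt=zQt$ and every common node of $P$ and $Q$ before $z$ lies on all $s,t$-routes. At first, $P=Q$ is any $s,t$-route and $z$ is its second node. While $z\ne t$, we look for a bypass with the fewest moves, as in the proof of Lemma~\ref{lem:bypass}. If there is none, then $z$ lies on all $s,t$-routes, and we replace $z$ by the next node of $P$. If there is one, the same proof turns it into a route $P'$, possibly after exchanging $P$ and $Q$, and we replace $P$ by $P'$ and $z$ by $a$. The invariant is kept, because a common node of $P'$ and $Q$ before $a$ lies on $sPb$. When $z=t$, the routes are as required.

Each round shortens $zPt$. A route has fewer than $n$ moves and fewer than $\tau$ waits, so there are at most $n+\tau$ rounds. It remains to carry out a round in time $O((n+m)\tau)$, which bounds the size of $D$.

We split the copies of a vertex into time windows, as in the cut test of~\cite[Section~4.2]{ILMS}. Write $z=(v,i)$. Let $D^-$ and $D^+$ be obtained from $D$ by deleting the copies $(v,j)$ with $j\ge i$ and with $j\le i$, respectively. A route that avoids $z$ lies in one of these two digraphs. In each of them the remaining copies of every vertex form an interval of time, so any return to a vertex can be replaced by waits, which saves moves. Hence a walk from $B$ to $A$ with the fewest moves in $D^-$ or in $D^+$ is a bypass. We compute one in each digraph, if it exists, by breadth-first search with weight $0$ on waits and $1$ on moves, and keep the better one. This takes linear time. The initial route is found by the same search in $D$.
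\end{proof}

\section{Conclusion}

We have proved the theorem of~\cite{ILMS} with a single rerouting step. Since two merging routes share their final segment, it does not matter which of them takes the detour, and they never have to exchange tails. For three paths no such step can always succeed, in view of the example in~\cite{ILMS} with $\tp(s,t)=2$ and $\tpc(s,t)=3$. A weaker relation between the two parameters might still hold.

\begin{question}
Is there a function $f$ such that $\tpc(s,t)\le f(\tp(s,t))$ in every temporal (directed) graph? In particular, is $\tpc(s,t)$ bounded when $\tp(s,t)=2$?
\end{question}

Our algorithm starts a new search in every round, whereas one interrupted search is enough to find all $s,t$-articulation points of a static digraph~\cite{CKRSTZ}.

\begin{question}
Can the two paths of Theorem~\ref{thm:algorithm} be found in time $O((n+m)\tau)$?
\end{question}

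\end{document}
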